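\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\id{\mathbf 1}
\newcommand\ff{\mathbb F}
\newcommand\F{\mathcal F}
\newcommand\B{\mathcal B}
\newcommand\A{\mathcal A}
\newcommand\N{\mathcal N}
\newcommand\cL{\mathcal L}
\newcommand\cZ{\mathcal Z}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\Z{\mathbb Z}
\newcommand\wh{\widehat}

\begin{document}

\title[Singularity at the first exceptional time]{Thin times and singularity at the first exceptional time of dynamical percolation}
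\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the first time at which the origin belongs to an infinite cluster in critical dynamical percolation, on the triangular lattice and on $\Z^2$. We show that the law of the configuration at this time is singular with respect to Kesten's incipient infinite cluster. This proves a conjecture of Hammond, Pete and Schramm, who had shown that the two laws differ. We first compute the potential of the former law from the thin-thick decomposition of a last passage time. Then we compare it with the potential of the incipient infinite cluster, which is monotone in the opposite direction. As an application, the dual optional projection of a last exceptional time is singular with respect to the local time of the exceptional set.
\end{abstract}

\maketitle

\section{Introduction}

This paper treats the first exceptional time of critical dynamical percolation with tools from the theory of random times. In dynamical percolation, introduced by H\"aggstr\"om, Peres and Steif \cite{HPSt}, each site of the triangular lattice, or each edge of $\Z^2$, is resampled by a fair coin at the rings of its own Poisson clock. At a fixed time all open clusters are finite. There are nevertheless \emph{exceptional times} at which the cluster of the origin is infinite. This was proved by Schramm and Steif \cite{SS} for the triangular lattice and by Garban, Pete and Schramm \cite{GPS} for $\Z^2$. We ask what the configuration looks like at the first such time. Its law, called FETIC, is recalled in Definition \ref{d:main}, together with Kesten's \emph{incipient infinite cluster} \cite{Kesten}, or IIC, which is critical percolation conditioned on the cluster of the origin being infinite.

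Many natural ways of producing an infinite critical cluster lead to the IIC (see J\'arai \cite{Jarai}). Hammond, Pete and Schramm \cite{HPS} constructed a local time on the exceptional set and showed that a time sampled from it also has the IIC as its configuration law. They proved, in contrast, that FETIC and IIC are different, and they conjectured that the two laws are mutually singular. To our knowledge the conjecture has remained open. The main result of this paper, Theorem \ref{t:main}, proves it on both lattices.

One computation uses the work of Aksamit, Choulli and Jeanblanc \cite{ACJ}. They split a random time into a \emph{thin} part, carried by countably many stopping times, and a \emph{thick} part, which avoids stopping times. The two parts correspond to the jumps and to the continuous part of the dual optional projection, and the projection of the thin part is explicit. In Section \ref{s:def} we apply this to the last time at which the origin is connected to a given distance. After time reversal we obtain, in Proposition \ref{p:potential}, a potential for FETIC which is essentially \emph{decreasing} on configurations with an infinite cluster. The relation between last passage times and equilibrium measures behind this computation goes back to Chung \cite{Chung}. In finite volume it is a form of the size-biasing by the reconnection time used in \cite{HPS}.

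In Section \ref{s:pot} we turn to the potential of the IIC, which is \emph{increasing}. The lemmas there imply that, if the two laws were not singular, the two potentials would be comparable on a set of positive IIC measure. They are elementary versions of Hopf's maximal lemma (see \cite{Krengel}) and of Mokobodzki's differentiation of potentials \cite{Moko}.

In Section \ref{s:reinf} we rule this out. Proposition \ref{p:reinf} shows that, by opening additional sites or edges in one distant annulus, one can multiply the relevant part of the second potential by an arbitrarily large constant. The cost in density does not depend on the scale of the annulus. This uses the sharp noise sensitivity of \cite{GPS}. The proof in \cite{HPS} that the laws differ thins the cluster. We reinforce it instead, so that no connection has to be protected during the modification.

In Section \ref{s:main} we prove the singularity. The scheme of playing a density point against a definite distortion at every scale is familiar from harmonic measure on Cantor sets (see Carleson \cite{Carleson}). We then return to random times. If the dual optional projection of a last exceptional time is split according to the local time, rather than according to its jumps as in \cite{ACJ}, then its absolutely continuous part vanishes (Corollary \ref{c:gaps}). The published results that we use are stated in the two appendices.

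\section{A definition and some properties of the first exceptional time}
\label{s:def}

We treat two models together: site percolation on the triangular lattice, drawn as $\Z^2$ with the additional edges $\{z,z+(1,1)\}$, and bond percolation on $\Z^2$. The sites in the first model and the edges in the second are called \emph{bits}, and $I$ is the set of bits. The space $\Xi:=\{0,1\}^I$ carries the product topology, the product order and the fair product measure $\pi$. The value $1$ means open. Let $B_R:=[-R,R]^2$, let $I_R$ be the set of bits contained in $B_R$, and let $\B_R$ be the $\sigma$-field that they generate. We put
\[
\Gamma_R:=\{\text{an open path joins $0$ to $\partial B_R$}\}\in\B_R,
\qquad \Gamma:=\bigcap_{R\geq1}\Gamma_R .
\]
For a finite measure $\mu$ on $\Xi$, we denote by $\mu^R$ the density of $\mu$ with respect to $\pi$ on $\B_R$. For a function $f$ we write $f^R:=(f\pi)^R$, which is its conditional expectation given $\B_R$. If $f$ is increasing, so is $f^R$.

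Under $\P_\omega$ the process $X$ starts from $\omega\in\Xi$ and each bit is independently resampled at rate $1$, so that it flips at rate $1/2$. We write $\P:=\int\P_\omega\,\pi(d\omega)$ and denote by $\ff=(\F_t)_{t\geq0}$ the usual filtration of $X$. The process $X$ is Feller, c\`adl\`ag and reversible with respect to $\pi$. Its semigroup $P_s$ and its resolvent $U_\lambda:=\int_0^\infty e^{-\lambda s}P_s\,ds$ commute with $f\mapsto f^R$. Running two copies with the same clocks and coins preserves their order, so $P_s$ and $U_\lambda$ preserve increasing functions. On $\B_R$-measurable functions the generator is
\[
\cL f(\omega)=\frac12\sum_{i\in I_R}\big(f(\omega^i)-f(\omega)\big),
\]
where $\omega^i$ is $\omega$ with the bit $i$ flipped. For finite $S\subset I$, let $\chi_S(\omega):=\prod_{i\in S}(2\omega_i-1)$. These functions form an orthonormal basis of $L^2(\pi)$, and $P_s\chi_S=e^{-s|S|}\chi_S$. We write $\wh\mu(S):=\int\chi_S\,d\mu$ and $\wh f(S):=\pi(f\chi_S)$.

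The next definition introduces the two laws to be compared.

\begin{definition}
\label{d:main}
(a) The first exceptional time is $\sigma:=\inf\{t\geq0:X_t\in\Gamma\}$. It is $\P$-a.s.\ finite by \cite{SS,GPS}. The law of $X_\sigma$ under $\P$ is denoted by $\varphi$ and is called FETIC.

(b) The IIC is the weak limit $\nu$ of $\pi(\,\cdot\,|\,\Gamma_R)$ as $R\to\infty$ (see Theorem \ref{t:static}).
\end{definition}

We begin with the properties of $\nu$ which will be used throughout.

\begin{proposition}
\label{p:iic}
We have $\nu(\Gamma)=1$, and $\nu^R$ is increasing for each $R$. Moreover, there are $a\in(0,1)$ and $C_1<\infty$ such that $k(s):=\sum_S\wh\nu(S)^2e^{-s|S|}$ satisfies
\begin{equation}
\label{e:energy}
\int_0^\infty e^{-\lambda s}k(s)\,ds=\sum_S\frac{\wh\nu(S)^2}{\lambda+|S|}\leq C_1\lambda^{-a},
\qquad\lambda\geq1 .
\end{equation}
\end{proposition}

\begin{proof}
The sets $\Gamma_R$ are nested, open and closed, so $\nu(\Gamma_R)=1$ for every $R$. The function
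\begin{equation}
\label{e:nuR}
\nu^R=\lim_{R'\to\infty}\frac{(\id_{\Gamma_{R'}})^R}{\pi(\Gamma_{R'})}
\end{equation}
is a limit of increasing functions. By Fatou's lemma and Theorem \ref{t:gps} (a),
\[
k(s)\leq\liminf_{R\to\infty}\frac{\pi(\id_{\Gamma_R}P_s\id_{\Gamma_R})}{\pi(\Gamma_R)^2}\leq Cs^{a-1},
\qquad 0<s\leq1 .
\]
Since $k$ is decreasing, \eqref{e:energy} follows.
\end{proof}

We approach $\varphi$ through connections to a finite distance. Let
\[
\sigma_m:=\inf\{t\geq0:X_t\in\Gamma_m\},\qquad u_m(\omega):=\E_\omega[e^{-\sigma_m}].
\]
The function $u_m$ is $\B_m$-measurable, increasing, and equal to $1$ on $\Gamma_m$. Let $\zeta$ be a standard exponential variable independent of $X$. Define the last passage time
\[
\tau_m:=\sup\{t\leq\zeta:X_t\in\Gamma_m\}\ \text{ on }\{\sigma_m\leq\zeta\},
\qquad \tau_m:=\infty\ \text{ otherwise}.
\]
Its thin-thick decomposition (see Appendix \ref{a:thin}) gives the following formulas.

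\begin{proposition}
\label{p:thin}
Put
\[
f_m(\omega):=\id_{\Gamma_m}(\omega)\Big(1+\frac12\sum_{i\in I_m}\big(1-u_m(\omega^i)\big)\Big).
\]
Then:
\begin{enumerate}
\item[(a)] for each $\omega$ and each bounded $\ff$-predictable process $Y$,
\[
\E_\omega\big[Y_{\tau_m}\id_{\{\tau_m<\infty\}}\big]=\E_\omega\Big[\int_0^\infty e^{-s}Y_sf_m(X_s)\,ds\Big];
\]
\item[(b)] $U_1f_m=u_m$;
\item[(c)] $\E[e^{-\sigma_m}g(X_{\sigma_m})]=\pi(gf_m)$ for each bounded Borel function $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) On $\{X_\zeta\in\Gamma_m\}$ we have $\tau_m=\zeta$. As $\zeta$ is independent of $X$ and has a density, this is the thick part of $\tau_m$, and its dual optional projection is $\int_0^te^{-s}\id_{\Gamma_m}(X_s)\,ds$. Elsewhere on $\{\tau_m<\infty\}$, the time $\tau_m$ is one of the successive times $T_1<T_2<\cdots$ at which a bit of $I_m$ flips. This is the thin part. By the strong Markov property and the lack of memory of $\zeta$,
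\[
z^n_{T_n}=\P_\omega(\tau_m=T_n\,|\,\F_{T_n})=e^{-T_n}\id_{\Gamma_m}(X_{T_n-})\big(1-u_m(X_{T_n})\big).
\]
By Theorem \ref{t:acj}, the dual optional projection of $\tau_m$ is therefore
\[
A^o_t=\int_0^te^{-s}\id_{\Gamma_m}(X_s)\,ds+\sum_{n\geq1}\id_{\{T_n\leq t\}}z^n_{T_n}.
\]
Each bit flips at rate $1/2$, so the compensator of $A^o$ is $\int_0^te^{-s}f_m(X_s)\,ds$.

(b) Take $Y=1$ in (a), and note that $\P_\omega(\sigma_m\leq\zeta)=u_m(\omega)$.

(c) Taking $Y_s=g(X_{s-})$ in (a) and using stationarity, we get
\[
\E\big[g(X_{\tau_m-})\id_{\{\tau_m<\infty\}}\big]=\pi(gf_m).
\]
Reversing time on $[0,\zeta]$ preserves the law of the path. It turns the left-hand side into $\E[g(X_{\sigma_m})\id_{\{\sigma_m\leq\zeta\}}]$, which equals $\E[e^{-\sigma_m}g(X_{\sigma_m})]$.
\end{proof}

For $\lambda>1$, part (a) gives $U_\lambda f_m(\omega)=\E_\omega[e^{-(\lambda-1)\tau_m}]$. This is decreasing in $\omega\in\Gamma_m$, since a larger configuration stays connected longer. The next result says what remains of this monotonicity when $m\to\infty$. Let
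\[
\kappa(\,\cdot\,):=\E\big[e^{-\sigma}\id_{\{X_\sigma\in\,\cdot\,\}}\big],\qquad
u:=\lim_{m\to\infty}u_m,\qquad G_\lambda:=U_\lambda\kappa^R .
\]
The measure $\kappa$ is equivalent to $\varphi$ and has mass at most $1$. The limit defining $u$ is monotone, and $u$ is an increasing function with values in $[0,1]$. The dependence of $G_\lambda$ on $R$ is left implicit.

\begin{proposition}
\label{p:potential}
(a) For $\lambda\geq1$, $R\geq1$ and $\omega\leq\omega'$,
\[
G_\lambda(\omega)\geq G_\lambda(\omega')-\big(1-u^R(\omega)\big).
\]
(b) We have $\int(1-u^R)\,d\nu\to0$ as $R\to\infty$.
\end{proposition}

\begin{proof}
(a) The times $\sigma_m$ increase to a limit $\sigma'\leq\sigma$. A Feller process is quasi-left-continuous, so $X_{\sigma_m}\to X_{\sigma'}$ $\P$-a.s. The sets $\Gamma_m$ are closed and nested, hence $X_{\sigma'}\in\Gamma$ and $\sigma'=\sigma$. By Proposition \ref{p:thin} (c), the measures $f_m\pi$ converge weakly to $\kappa$, so $f_m^R\to\kappa^R$. Proposition \ref{p:thin} (b) then yields $U_1\kappa^R=u^R$. By the resolvent equation,
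\[
G_\lambda=u^R-(\lambda-1)U_\lambda u^R .
\]
The assertion follows because $U_\lambda u^R$ is increasing and $u^R(\omega')\leq1$.

(b) By Proposition \ref{p:thin} (b) we have $\wh f_m(S)=(1+|S|)\wh u_m(S)$, so
\[
\sum_S(1+|S|)\wh u_m(S)^2=\pi(u_mf_m)\leq\pi(f_m)=\pi(u_m)\leq1 .
\]
Since $u_m=1$ $\nu$-a.e., the Cauchy--Schwarz inequality gives
\[
\int(1-u_m^R)\,d\nu=\sum_{S\not\subset I_R}\wh u_m(S)\wh\nu(S)
\leq\Big(\sum_{S\not\subset I_R}\frac{\wh\nu(S)^2}{1+|S|}\Big)^{1/2}.
\]
The first sum has finitely many non-zero terms. Let $m\to\infty$ and then $R\to\infty$, using \eqref{e:energy}.
\end{proof}

\section{The potential of the incipient infinite cluster}
\label{s:pot}

In this section we study the strictly positive, $\B_R$-measurable function
\[
M_\lambda:=U_\lambda\nu^R=\int_0^\infty e^{-\lambda s}P_s\nu^R\,ds .
\]
All the estimates are uniform in $R$. By \eqref{e:energy},
\begin{equation}
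\label{e:Mmean}
\int M_\lambda\,d\nu=\sum_{S\subset I_R}\frac{\wh\nu(S)^2}{\lambda+|S|}\leq C_1\lambda^{-a},\qquad\lambda\geq1 .
\end{equation}
The first lemma shows that no potential can be much larger than $M_\lambda$ on a large part of $\nu$.

\begin{lemma}
\label{l:weak}
For $\lambda,b>0$ and each $\B_R$-measurable $g\geq0$, we have
\[
\nu(U_\lambda g>bM_\lambda)\leq\pi(g)/b .
\]
In particular,
\begin{align}
\nu(G_\lambda>bM_\lambda)&\leq1/b,\label{e:w1}\\
\nu(M_\lambda<b/\lambda)&\leq b,\label{e:w2}\\
\nu\big(M_\lambda>(1+b)M_{2\lambda}\big)&\leq1/b.\label{e:w3}
\end{align}
\end{lemma}

\begin{proof}
Let $v:=U_\lambda(g-b\nu^R)$ and $\psi:=\id_{\{v>0\}}$. Since $g-b\nu^R=\lambda v-\cL v$,
\[
\pi\big(\psi(g-b\nu^R)\big)=\lambda\pi(v^+)+\frac14\sum_{i\in I_R}\int\big(\psi(\omega^i)-\psi(\omega)\big)\big(v(\omega^i)-v(\omega)\big)\,\pi(d\omega)\geq0 .
\]
Hence $b\,\nu(v>0)\leq\pi(g)$. For \eqref{e:w1} take $g=\kappa^R$, and for \eqref{e:w2} take $g=1$. For \eqref{e:w3}, note that $M_\lambda-M_{2\lambda}=U_{2\lambda}(\lambda M_\lambda)$ and $\pi(\lambda M_\lambda)=1$.
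\end{proof}

The second lemma plays the role of the Lebesgue density theorem.

\begin{lemma}
\label{l:density}
For each Borel set $B\subset\Xi$,
\[
\lim_{\lambda\to\infty}\limsup_{R\to\infty}\ \nu\Big(B\cap\big\{U_\lambda(\id_B\nu)^R<\tfrac12M_\lambda\big\}\Big)=0 .
\]
\end{lemma}

\begin{proof}
Fix $\delta>0$. Choose $\ell$ and $C\in\B_\ell$ with $\nu(B\triangle C)\leq\delta$, put $d:=|I_\ell|$, and let $R\geq\ell$. Since $1\leq\id_B+\id_{C\setminus B}+\id_{C^c}$, the set in the statement is contained in the union of
\[
B\setminus C,\qquad
\big\{U_\lambda(\id_{C\setminus B}\nu)^R>\tfrac14M_\lambda\big\}
\qquad\text{and}\qquad
C\cap\big\{U_\lambda(\id_{C^c}\nu^R)>\tfrac14M_\lambda\big\}.
\]
The first set has measure at most $\delta$, and the second at most $4\delta$ by Lemma \ref{l:weak}.

For the third set, note that on $\B_R$-measurable functions $P_s$ has the kernel
\[
p_s(\omega,\omega')=\prod_{i\in I_R}\big(1+e^{-s}(2\omega_i-1)(2\omega'_i-1)\big)
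\]
with respect to $\pi$. Write $p_s=p'_sp''_s$, where $p'_s$ collects the factors with $i\in I_\ell$. If $\omega\in C$ and $\omega'\notin C$, these configurations differ on $I_\ell$, so $p'_s(\omega,\omega')\leq2^ds$. Let $\rho(\omega)$ be the value of $\nu^R$ at the configuration obtained from $\omega$ by opening all of $I_\ell$. Then $\nu^R\leq\rho$, and therefore
\[
\int_CP_s(\id_{C^c}\nu^R)\,d\nu\leq2^ds\,J_s,\qquad
J_s:=\iint p''_s(\omega,\omega')\rho(\omega)\rho(\omega')\,\pi(d\omega)\pi(d\omega').
\]
On the other hand, $k(s)\geq\pi(\nu^RP_s\nu^R)\geq4^{-d}J_s$. To see the last inequality, keep only the pairs $(\omega,\omega')$ which are both open on $I_\ell$; for these $p'_s\geq1$. Using $se^{-\lambda s/2}\leq1/\lambda$ and \eqref{e:energy}, we obtain for $\lambda\geq2$
\[
\int_CU_\lambda(\id_{C^c}\nu^R)\,d\nu\leq8^d\int_0^\infty se^{-\lambda s}k(s)\,ds\leq8^dC_1\lambda^{-1}(\lambda/2)^{-a}.
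\]
By \eqref{e:w2} and Markov's inequality, the third set has measure at most
\[
\delta+4\cdot8^dC_1\delta^{-1}(\lambda/2)^{-a}.
\]
Let $\lambda\to\infty$ and then $\delta\to0$.
\end{proof}

The last lemma of the section finds values of $\lambda$ for which a fixed fraction of $M_\lambda$ comes from times of order $1/\lambda$.

\begin{lemma}
\label{l:window}
Let $B$ be a Borel set with $\nu(B)>0$. There exist $p,\theta\in(0,1)$, $s_1>1$ and an unbounded set $\Lambda\subset[1,\infty)$ such that, for each $\lambda\in\Lambda$,
\begin{equation}
\label{e:window}
\nu\Big(B\cap\Big\{\int_{\theta/\lambda}^{s_1/\lambda}e^{-\lambda s}P_s\nu^R\,ds\geq\theta M_\lambda\Big\}\Big)\geq p
\end{equation}
for infinitely many $R$.
\end{lemma}

\begin{proof}
Put $\beta:=\nu(B)$ and $Y_j:=\log(M_{2^j}/M_{2^{j+1}})\geq0$. By \eqref{e:w3},
\[
\int Y_j^2\,d\nu\leq\int_0^\infty\frac{2x}{e^x-1}\,dx<4 .
\]
Fix an integer $D\geq3/a$, and let $J\geq1$ be an integer. By \eqref{e:w2} and \eqref{e:Mmean}, outside a set of measure $\beta/2$ we have both
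\[
M_{2^J}\geq\frac\beta4\,2^{-J}\qquad\text{and}\qquad M_{2^{DJ}}\leq\frac{4C_1}\beta\,2^{-aDJ}.
\]
On that event
\[
\sum_{j=J}^{DJ-1}Y_j\geq2J\log2-\log(16C_1/\beta^2)\geq J,
\]
provided that $J$ exceeds a threshold which does not depend on $R$. Hence some $j\in[J,DJ)$ satisfies $\int_BY_j\,d\nu\geq\beta/(2D)$. With $x_0:=1/(4D)$, the Cauchy--Schwarz inequality gives
\[
\frac\beta{2D}\leq\beta x_0+2\,\nu\big(B\cap\{Y_j>x_0\}\big)^{1/2},
\]
so that
\[
\nu\big(B\cap\{Y_j>x_0\}\big)\geq\Big(\frac\beta{8D}\Big)^2=:2p .
\]
For a given $J$, one value of $j$ works for infinitely many $R$. We let $\Lambda$ consist of the corresponding numbers $\lambda=2^j$, as $J$ varies.

Define $\theta$ by $3\theta=1-e^{-x_0}$, and choose $s_1>1$ with $e^{-s_1/2}(1+1/p)\leq\theta$. On $\{Y_j>x_0\}$,
\[
\int_0^\infty(1-e^{-\lambda s})e^{-\lambda s}P_s\nu^R\,ds=M_\lambda-M_{2\lambda}\geq3\theta M_\lambda .
\]
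The times $s<\theta/\lambda$ contribute at most $\theta M_\lambda$ to this integral. The times $s>s_1/\lambda$ contribute at most $e^{-s_1/2}M_{\lambda/2}$. By \eqref{e:w3}, this is at most $\theta M_\lambda$ outside a set of measure $p$. The remaining times give \eqref{e:window}.
\end{proof}

\section{Reinforcement of a configuration}
\label{s:reinf}

We now use the geometry of planar percolation. In the first subsection we prepare two lemmas on crossings. In the second we construct the reinforced configuration.

\subsection{Crossings}

We need two kinds of rectangles.

\begin{definition}
\label{d:bricks}
An $m$-brick is a rectangle of size $2m\times m$ or $m\times2m$ with corners in $m\Z^2$. It is crossed if it contains an open path joining its two short sides.

An $m$-gate is the rectangle $[-2m,2m]\times[m,2m]$ or one of its three images under quarter turns about the origin. It is crossed if it contains an open path joining its two long sides.

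We call these events crossing events of scale $m$.
\end{definition}

Let $w(m):=m^2\alpha_4(m)$, where $\alpha_4(m)$ is the alternating four-arm probability. The following lemma says that a crossing event of scale $m$ is forgotten at times of order $1/w(m)$. Norms are those of $L^2(\pi)$.

\begin{lemma}
\label{l:noise}
For each $\varepsilon>0$ there exist $D$ and $m_0$ such that, for each crossing event $F$ of scale $m\geq m_0$:
\begin{enumerate}
\item[(a)] if $tw(m)\geq D$, then $\big\|\sup_{s\geq t}|P_s\id_F-\pi(F)|\big\|\leq\varepsilon$;
\item[(b)] if $tw(m)\leq1/D$, then $\big\|\sup_{s\leq t}|P_s\id_F-\id_F|\big\|\leq\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon'>0$. By Theorem \ref{t:gps} (b), there is $D'$ such that, for all large $m$,
\[
\id_F=\pi(F)+g_1+g_2+g_3,\qquad\|g_1+g_3\|\leq\varepsilon',
\]
where $g_1$, $g_2$ and $g_3$ collect the terms of the expansion of $\id_F$ with $0<|S|<w(m)/D'$, with $w(m)/D'\leq|S|\leq D'w(m)$, and with $|S|>D'w(m)$ respectively. By Theorem \ref{t:stein}, the norm in (a) is at most
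\[
C_2\|P_t(g_1+g_2+g_3)\|\leq C_2\big(\varepsilon'+e^{-tw(m)/D'}\big).
\]
The supremum in (b) is at most
\[
|g_3|+\sup_s|P_sg_3|+\int_0^t|\cL P_s(g_1+g_2)|\,ds,
\]
whose norm is at most $(1+C_2)\varepsilon'+tD'w(m)$. Choose $\varepsilon'$ small and then $D$ large.
\end{proof}

Given integers $m,N\geq1$, put $m':=3^{N+1}m$. Consider the closed annulus
\[
\A:=B_{m'+m}\setminus\operatorname{int}B_m ,
\]
and let $\N$ be the event that all $m$-bricks contained in $\A$ are crossed. For $R'>m'+m$, let $O$ be the event that an open path in $B_{R'}\setminus\operatorname{int}B_{m'}$ joins $\partial B_{m'}$ to $\partial B_{R'}$. The next lemma holds for every product measure, homogeneous or not. Part (c) is the usual rescaling argument of \cite{ACCFR}.

\begin{lemma}
\label{l:glue}
Let $Q$ be a product probability measure on $\Xi$.
\begin{enumerate}
\item[(a)] We have $Q(\Gamma_{R'})\geq Q(\Gamma_{2m})Q(\N)Q(O)$.
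\item[(b)] If an event $E$ depends only on the bits in $B_{2\cdot3^Nm}\setminus\operatorname{int}B_{3m}$, then
\[
Q(E\cap\Gamma_{R'})\leq Q(\Gamma_{2m})Q(E)Q(O).
\]
\item[(c)] Suppose that $m=3^jn$ and that each $n$-brick in $\A$ is crossed with probability at least $1-1/162$. Then each $m$-brick in $\A$ is crossed with probability at least $1-2^{-2^j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The annulus $\A$ is a connected union of $m\times m$ cells, and each cell lies in a horizontal and in a vertical brick contained in $\A$. A horizontal and a vertical crossing of the same cell meet. Hence, on $\N$, the crossings of all these bricks belong to one cluster. This cluster contains a lengthwise crossing of each of the four strips of width $m$ which make up $B_{2m}\setminus\operatorname{int}B_m$, and of each of the four which make up $B_{m'+m}\setminus\operatorname{int}B_{m'}$. A path realising $\Gamma_{2m}$ crosses one of the former strips in the short direction, and a path realising $O$ crosses one of the latter. Therefore $\Gamma_{2m}\cap\N\cap O\subset\Gamma_{R'}$, and we apply the Harris inequality.

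(b) We have $\Gamma_{R'}\subset\Gamma_{2m}\cap O$, and the events $\Gamma_{2m}$, $E$ and $O$ depend on disjoint sets of bits.

(c) Let $q_i$ be the largest probability that a $3^in$-brick in $\A$ is not crossed, and put $r:=3^in$. Up to translation and exchange of coordinates, a $3r$-brick is $[0,6r]\times[0,3r]$. It contains the disjoint strips $[0,6r]\times[0,r]$ and $[0,6r]\times[2r,3r]$. Each strip contains a lengthwise crossing as soon as five horizontal and four vertical $r$-bricks, all inside the $3r$-brick, are crossed. The two strips are independent, so $q_{i+1}\leq(9q_i)^2$. Hence $81q_j\leq(81q_0)^{2^j}\leq2^{-2^j}$.
\end{proof}

\subsection{The reinforced configuration}

The following proposition is the main result of this section. Its essential feature is that $h$ depends neither on $\ell$ nor on $\lambda$.

\begin{proposition}
\label{p:reinf}
Let $0<s_0<s_1$, $K\geq1$ and $\delta\in(0,1)$. There exists $h\in(0,1]$ such that, for each $\ell$ and all sufficiently large $\lambda$, one can construct random configurations $\xi\leq\xi'$ with the following properties:
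\begin{enumerate}
\item[(a)] $\xi$ has law $\nu$, the law of $\xi'$ is bounded above by $\nu/h$, and $\xi=\xi'$ on $I_\ell$;
\item[(b)] for all sufficiently large $R$, with probability at least $1-\delta$,
\[
P_s\nu^R(\xi')\geq K\,P_s\nu^R(\xi)\qquad\text{for all }s\in[s_0/\lambda,s_1/\lambda].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Choice of the scales.} Let $c_0$ be as in Theorem \ref{t:static} (b), and let $c_1$ and $a$ be as in Theorem \ref{t:gps}. Choose $N$ with $(1-c_0^4)^N\leq1/(2K)$. The number $b$ of $m$-bricks in $\A$ depends only on $N$. Take $\varepsilon>0$ with
\[
162^2\varepsilon^2\leq c_0\qquad\text{and}\qquad4N\varepsilon^2\leq\delta c_0^{b+2},
\]
and let $D$ and $m_0$ be given by Lemma \ref{l:noise}. Then choose $j\geq1$ with
\[
b\,2^{-2^j}\leq\tfrac12\qquad\text{and}\qquad c_13^{aj}s_0\geq D^2s_1 .
\]
None of these constants depends on $\ell$ or $\lambda$.

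For large $\lambda$, let $n$ be the largest power of $3$ such that $w(n)\leq\lambda/(Ds_1)$, and put $m:=3^jn$. By Theorem \ref{t:gps} (c), $n$ is well defined and tends to infinity with $\lambda$, so we may assume that $n>\max(\ell,m_0)$. Since $w(3n)>\lambda/(Ds_1)$, the same theorem gives
\begin{equation}
\label{e:scales}
\frac{s_1}\lambda\,w(n)\leq\frac1D
\qquad\text{and}\qquad
\frac{s_0}\lambda\,w(3^im)\geq D\quad\text{for all }i\geq1 .
\end{equation}
The number $b'$ of $n$-bricks in $\A$ depends only on $N$ and $j$. We put $h:=c_0^{b'}$.

\emph{Construction of $\xi'$.} For the crossing event $F$ of an $n$-brick, let
\[
H_F:=\big\{P_s\id_F\geq1-1/162\ \text{ for all }s\leq s_1/\lambda\big\}.
\]
This event is increasing and depends only on the bits of the brick. By \eqref{e:scales}, Lemma \ref{l:noise} (b) and Chebyshev's inequality,
\[
\pi(H_F)\geq\pi(F)-162^2\varepsilon^2\geq c_0 .
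\]
Let $H$ be the intersection of the events $H_F$ over all $n$-bricks in $\A$. The Harris inequality gives $\pi(H)\geq h$.

Let $J$ be the set of bits in $\A$ and let $\pi_J$ be the fair measure on $\{0,1\}^J$. By Theorem \ref{t:static} (a), there is a Markov kernel $\Theta$ on $\{0,1\}^J$ which only moves upwards and satisfies $\pi_J\Theta=\pi_J(\,\cdot\,|\,H)$. Take $\xi$ with law $\nu$, and obtain $\xi'$ by applying $\Theta$ to the bits in $J$. Then $\xi\leq\xi'$, $\xi'\in H$, and $\xi=\xi'$ on $I_\ell$.

Suppose that $J\subset I_R$, and write configurations on $I_R$ as pairs $(\eta,\gamma)$, where $\eta$ is the restriction to $J$. Since $\nu^R$ is increasing, the density of the law of $\xi'$ on $\B_R$ at $(\eta',\gamma)$ is
\[
\sum_{\eta\leq\eta'}\nu^R(\eta,\gamma)\frac{\pi_J(\eta)\Theta(\eta,\eta')}{\pi_J(\eta')}
\leq\nu^R(\eta',\gamma)\frac{\pi_J(\eta'\,|\,H)}{\pi_J(\eta')}\leq\frac{\nu^R(\eta',\gamma)}h .
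\]
This holds for all large $R$, so the law of $\xi'$ is at most $\nu/h$ on all Borel sets. This proves (a).

\emph{Typical behaviour of $\xi$.} Let $E$ be the event that
\[
P_s\id_F\leq1-c_0\qquad\text{for all }s\geq s_0/\lambda,
\]
for each of the $4N$ crossing events $F$ of the $3^im$-gates, $1\leq i\leq N$. Each of these satisfies $\pi(F)\leq1-2c_0$. By \eqref{e:scales} and Lemma \ref{l:noise} (a),
\[
\pi(E^c)\leq4N\varepsilon^2/c_0^2\leq\delta c_0^b .
\]
The Harris inequality gives $\pi(\N)\geq c_0^b$. By Lemma \ref{l:glue} (a) and (b) with $Q=\pi$,
\[
\pi(E^c\,|\,\Gamma_{R'})\leq\pi(E^c)/\pi(\N)\leq\delta .
\]
Letting $R'\to\infty$, we obtain $\nu(E)\geq1-\delta$.

\emph{Comparison.} Let $R>m'+m$ and $s\in[s_0/\lambda,s_1/\lambda]$. Fix $\omega\in E$ and $\omega'\in H$ with $\omega\leq\omega'$. Let $Q$ be the product measure under which the bits of $I_R$ are distributed as in $X_s$ under $\P_\omega$, and all other bits are fair. Define $Q'$ from $\omega'$ in the same way. Then $Q'$ stochastically dominates $Q$, and by \eqref{e:nuR}
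\begin{equation}
\label{e:limits}
P_s\nu^R(\omega)=\lim_{R'\to\infty}\frac{Q(\Gamma_{R'})}{\pi(\Gamma_{R'})},\qquad
P_s\nu^R(\omega')=\lim_{R'\to\infty}\frac{Q'(\Gamma_{R'})}{\pi(\Gamma_{R'})}.
\end{equation}

On $\Gamma_{R'}$, for each $1\leq i\leq N$, at least one of the four $3^im$-gates is crossed. Since $\omega\in E$, the Harris inequality bounds the $Q$-probability of this by $1-c_0^4$ for each $i$. Different values of $i$ involve disjoint sets of bits. Hence Lemma \ref{l:glue} (b) gives
\[
Q(\Gamma_{R'})\leq(1-c_0^4)^NQ(\Gamma_{2m})Q(O)\leq\frac1{2K}\,Q(\Gamma_{2m})Q(O).
\]
Since $\omega'\in H$, Lemma \ref{l:glue} (c) gives $Q'(\N)\geq1-b\,2^{-2^j}\geq1/2$. By Lemma \ref{l:glue} (a) and stochastic domination,
\[
Q'(\Gamma_{R'})\geq\frac12\,Q(\Gamma_{2m})Q(O)\geq K\,Q(\Gamma_{R'}).
\]
In view of \eqref{e:limits}, the inequality in (b) holds on $\{\xi\in E\}$.
\end{proof}

\section{Singularity at the first exceptional time}
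\label{s:main}

In the first subsection we prove the conjecture of Hammond, Pete and Schramm. In the second we apply it to last exceptional times.

\subsection{The main result}

\begin{theorem}
\label{t:main}
For critical site percolation on the triangular lattice and for critical bond percolation on $\Z^2$, the laws FETIC and IIC are mutually singular.
\end{theorem}

\begin{proof}
Suppose that they are not. Since $\kappa$ is equivalent to $\varphi$, there exist $c>0$ and a Borel set $B$ with $\nu(B)>0$ such that $\kappa\geq c\,\id_B\nu$. Hence, for all $\lambda$ and $R$,
\begin{equation}
\label{e:ac}
G_\lambda\geq c\,U_\lambda(\id_B\nu)^R .
\end{equation}

Let $p$, $\theta$, $s_1$ and $\Lambda$ be given by Lemma \ref{l:window}. Put $\delta:=p/5$ and choose $K\geq1$ such that
\[
\tfrac12cK\theta-1>2/\delta .
\]
Let $h$ be given by Proposition \ref{p:reinf} with $s_0=\theta$. Choose $\ell$ and $C\in\B_\ell$ with $\nu(B\triangle C)\leq\delta h$. Next, choose $\lambda\in\Lambda$ so large that Proposition \ref{p:reinf} provides a pair $(\xi,\xi')$ and that the upper limit over $R$ in Lemma \ref{l:density} is smaller than $\delta h$. Finally, choose $R$ so that \eqref{e:window} holds and so large that Proposition \ref{p:reinf} (b) applies, that the measure in Lemma \ref{l:density} is at most $\delta h$, and that
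\begin{equation}
\label{e:reg}
\nu\big(1-u^R>\delta/(2\lambda)\big)\leq\delta/2 .
\end{equation}
The last requirement can be met by Proposition \ref{p:potential} (b).

By \eqref{e:window}, with probability at least $5\delta$ we have
\begin{equation}
\label{e:good}
\xi\in B\qquad\text{and}\qquad\int_{\theta/\lambda}^{s_1/\lambda}e^{-\lambda s}P_s\nu^R(\xi)\,ds\geq\theta M_\lambda(\xi).
\end{equation}
We discard four events, each of probability at most $\delta$.
\begin{enumerate}
\item[(i)] The inequality of Proposition \ref{p:reinf} (b) fails.
\item[(ii)] $\xi\in B$ and $\xi'\notin B$. As $\xi=\xi'$ on $I_\ell$, this forces $\xi\in B\setminus C$ or $\xi'\in C\setminus B$. Its probability is therefore at most $\nu(B\triangle C)/h$.
\item[(iii)] $\xi'\in B$ and $U_\lambda(\id_B\nu)^R(\xi')<\frac12M_\lambda(\xi')$. Here we use the choice of $\lambda$ and $R$, and the fact that the law of $\xi'$ is at most $\nu/h$.
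\item[(iv)] $1-u^R(\xi)>M_\lambda(\xi)$. Here we use \eqref{e:reg}, and \eqref{e:w2} with $b=\delta/2$.
\end{enumerate}
With probability at least $\delta$, \eqref{e:good} holds and none of (i)--(iv) occurs. On this event $M_\lambda(\xi')\geq K\theta M_\lambda(\xi)$. By Proposition \ref{p:potential} (a) and \eqref{e:ac},
\[
G_\lambda(\xi)\geq G_\lambda(\xi')-M_\lambda(\xi)\geq\frac c2M_\lambda(\xi')-M_\lambda(\xi)
\geq\Big(\frac{cK\theta}2-1\Big)M_\lambda(\xi)>\frac2\delta M_\lambda(\xi).
\]
Thus $\nu\big(G_\lambda>(2/\delta)M_\lambda\big)\geq\delta$. By \eqref{e:w1} this measure is at most $\delta/2$, which is a contradiction.
\end{proof}

\begin{remark}
Like the conjecture, Theorem \ref{t:main} concerns the law of the whole configuration. It is equivalent to saying that the total variation distance between the restrictions of FETIC and IIC to $B_R$ tends to $1$. The proof gives no rate of convergence, and it does not decide whether the cluster of the origin alone separates the two laws.
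\end{remark}

\subsection{Link between last exceptional times and the local time}

Let $\cZ:=\{t\geq0:X_t\in\Gamma\}$ be the exceptional set. At each of the countably many times at which a bit flips, the laws of $X_{t-}$ and $X_t$ are absolutely continuous with respect to $\pi$, so that neither configuration lies in $\Gamma$. It follows that, $\P$-a.s., $\cZ$ is closed and $X$ is continuous at each point of $\cZ$. The local time of \cite{HPS} is a random measure $L$ on $\cZ$ such that
\begin{equation}
\label{e:palm}
\E\Big[\int_0^tg(X_s)\,L(ds)\Big]=t\int g\,d\nu
\end{equation}
for each $t>0$ and each bounded Borel function $g$. The following corollary shows that a single configuration is enough to tell the end of a gap of $\cZ$ from a typical exceptional time.

\begin{corollary}
\label{c:gaps}
There is a Borel set $\Sigma\subset\Xi$ such that, $\P$-a.s.:
\begin{enumerate}
\item[(a)] $X_s\in\Sigma$ for every $s\in\cZ$ which is isolated in $\cZ$ from the left or from the right;
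\item[(b)] $X_s\notin\Sigma$ for $L$-almost every $s$.
\end{enumerate}
Moreover, for $t>0$, let $\tau$ be the last point of $\cZ\cap[0,t]$, with $\tau:=\infty$ if this set is empty. Then the dual optional projection of $\tau$ is a.s.\ singular with respect to $L$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:main}, there is a Borel set $\Sigma$ with $\varphi(\Sigma)=1$ and $\nu(\Sigma)=0$. Then (b) follows from \eqref{e:palm}. A point of $\cZ$ as in (a) is the first exceptional time after some rational time, or the last one before some rational time. In the first case $X_s\in\Sigma$ by stationarity, and in the second by reversibility. This proves (a).

Since $t\notin\cZ$ a.s., part (a) shows that the optional set $\{X\in\Sigma\}$ contains the graph of $\tau$. It therefore carries the dual optional projection of $\tau$, while by (b) it is not charged by $L$.
\end{proof}

\appendix

\section{Definitions of thin times and projections}
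\label{a:thin}

We recall the notions from \cite{ACJ} which are used in Proposition \ref{p:thin}. The filtration $\ff$ satisfies the usual conditions, and a random time is a random variable with values in $[0,\infty]$.

\begin{definition}
(a) The dual optional projection of a random time $\tau$ is the optional increasing process $A^o$ such that, for each bounded optional process $Y$,
\[
\E\big[Y_\tau\id_{\{\tau<\infty\}}\big]=\E\Big[\int_{[0,\infty)}Y_s\,dA^o_s\Big].
\]
(b) The time $\tau$ is thin if there are stopping times $(T_n)_{n\geq1}$ with disjoint graphs such that, on $\{\tau<\infty\}$, it equals one of them. It is thick if $\P(\tau=T<\infty)=0$ for each stopping time $T$.
\end{definition}

\begin{theorem}[{\cite{ACJ}}]
\label{t:acj}
(a) Each random time can be written as $\tau=\tau'\wedge\tau''$, where $\tau'$ is thin, $\tau''$ is thick and $\tau'\vee\tau''=\infty$. The dual optional projection of $\tau$ is the sum of those of $\tau'$ and $\tau''$.

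(b) For a thin time $\tau$, let $z^n$ be the c\`adl\`ag martingale $z^n_t:=\P(\tau=T_n<\infty\,|\,\F_t)$. Then $A^o_t=\sum_{n\geq1}\id_{\{T_n\leq t\}}z^n_{T_n}$.
\end{theorem}

\section{Auxiliary results on critical percolation}
\label{a:perc}

The results below hold for both models. The first theorem gathers classical static facts. For the Harris inequality and the Russo--Seymour--Welsh bounds, see \cite{Grimmett,GS}.

\begin{theorem}
\label{t:static}
(a) (Harris inequality.) Under any product measure, two increasing events are positively correlated, and so are two decreasing events. Consequently, by Strassen's theorem \cite{Strassen}, for each finite $J$ and each non-empty increasing $H\subset\{0,1\}^J$ there is a Markov kernel $\Theta$ such that $\pi_J\Theta=\pi_J(\,\cdot\,|\,H)$ and $\Theta(\eta,\eta')=0$ unless $\eta\leq\eta'$.

(b) (Russo--Seymour--Welsh bounds.) There is $c_0>0$ such that each crossing event $F$ of Definition \ref{d:bricks} satisfies $2c_0\leq\pi(F)\leq1-2c_0$.

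(c) (Kesten \cite{Kesten}.) The measures $\pi(\,\cdot\,|\,\Gamma_R)$ converge weakly as $R\to\infty$.
\end{theorem}

The next theorem is due to Garban, Pete and Schramm \cite{GPS}. Part (a) is the correlation bound from which exceptional times are obtained in their Section 9. Part (b) is the tightness of the size of the spectral sample, proved for quads in their Section 7. Part (c) follows from the quasi-multiplicativity and the lower bound for $\alpha_4$ recalled in their Section 2. See also \cite{GS}, and \cite{TV} for another proof of sharp noise sensitivity. By the Russo--Seymour--Welsh bounds, the shape of the boxes affects only the constants.

\begin{theorem}
\label{t:gps}
There are $a\in(0,1)$, $c_1>0$ and $C<\infty$ such that:
\begin{enumerate}
\item[(a)] for $R\geq1$ and $0<s\leq1$,
\[
\P(X_0\in\Gamma_R,\ X_s\in\Gamma_R)\leq Cs^{a-1}\pi(\Gamma_R)^2;
\]
\item[(b)] if $F_m$ is the crossing event of a fixed quad dilated by the factor $m$, then
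\[
\lim_{D\to\infty}\limsup_{m\to\infty}\sum_{\substack{S\neq\emptyset\\|S|\notin[w(m)/D,\,Dw(m)]}}\wh{\id_{F_m}}(S)^2=0;
\]
\item[(c)] $w(m_2)\geq c_1(m_2/m_1)^aw(m_1)>0$ for $1\leq m_1\leq m_2$.
\end{enumerate}
\end{theorem}

Up to lattice translations, the events of Definition \ref{d:bricks} come from four fixed quads, so part (b) holds uniformly for them. The last result is Stein's maximal theorem for symmetric Markov semigroups \cite[Chapter III]{Stein}.

\begin{theorem}
\label{t:stein}
There is $C_2<\infty$ such that $\big\|\sup_{s\geq0}|P_sg|\big\|_{L^2(\pi)}\leq C_2\|g\|_{L^2(\pi)}$ for each function $g$ of finitely many bits.
\end{theorem}

\end{document}
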